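# The Price of Equity in Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An auction is equitable if all of its winners realize the same surplus. We determine how much welfare this requirement costs when winners pay between zero and their value. With $k$ items, the worst-case ratio of first-best welfare to the best equitable welfare is $(\frac12+o(1))\ln^2k$. A single auction attains this bound for arbitrary combinatorial valuations, in dominant strategies and without a prior. No Bayesian auction has a better guarantee, even for i.i.d. unit-demand bidders. If surpluses may differ by a fixed factor $\Lambda>1$, the ratio is $(1+o(1))\log_\Lambda k$. We also find the exact price when rents are moderate. For a regular class of large markets, we identify the equitable auctions that maximize welfare and revenue: they draw a uniformly random reserve price and return it as a rebate.

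## 1 Introduction

Two firms that win the same auction can leave it with very different gains. Finster, Loiseau, Mauras, Molina and Pradelski (2026) propose to treat these differences as a design objective. For symmetric bidders with unit demand, they show that payments can equalize the winners' realized surpluses at no loss of efficiency or expected revenue.

Their mechanism depends on the prior, and it sometimes pays a bidder for taking an item. A seller of spectrum, permits or government debt typically has neither a reliable prior nor an unlimited budget for such payments. Her bidders also want several items, and Finster et al. leave multi-unit demand and combinatorial auctions open. What does equity cost this seller? We answer this question for arbitrary valuations, with matching upper and lower bounds.

To see how equity can be achieved without subsidies, suppose that four unit-demand bidders with values in $[0,1]$ compete for three items. The seller draws a reserve $r$ uniformly from $[0,1]$ and serves those of the three highest bidders who exceed it. If $r$ is below the fourth bid, each winner pays her bid. Otherwise, each winner pays her bid minus $r$. Truthful bidding is a dominant strategy, and Table 1 shows some outcomes.

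| Auction | Winners' values | Payments | Surpluses |
|---|---|---|---|
| Uniform price | 0.9, 0.7, 0.5 | 0.2, 0.2, 0.2 | 0.7, 0.5, 0.3 |
| Rebate, $r=0.1$ | 0.9, 0.7, 0.5 | 0.9, 0.7, 0.5 | 0, 0, 0 |
| Rebate, $r=0.4$ | 0.9, 0.7, 0.5 | 0.5, 0.3, 0.1 | 0.4, 0.4, 0.4 |
| Rebate, $r=0.6$ | 0.9, 0.7 | 0.3, 0.1 | 0.6, 0.6 |

*Table 1: Realized surpluses at the values $(0.9,0.7,0.5,0.2)$.*

The last row shows the cost. A rebate that rewards strong bidders for telling the truth can exceed a weak bidder's value, and then the weak bidder cannot be served. We show that this loss is unavoidable and compute its size.

### 1.1 Our Contribution

Our main result is that the price of equity with $k$ items is $(\frac12+o(1))\ln^2k$ (Theorem 1). The upper bound holds at every profile of combinatorial valuations. It requires no prior, no bound on values and no subsidies. The lower bound applies to every Bayesian incentive-compatible auction, already for identical items and i.i.d. Pareto values. Tolerating a fixed ratio between winners' surpluses removes exactly one of the two logarithms.

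We then consider markets in which rents are bounded (Theorem 2). Take any deterministic truthful auction whose winners pay at least $a$ and earn rents of at most $H$. Allow a subsidy of up to $\sigma$ per winner, and put $\kappa=1+H/(a+\sigma)$. For $\kappa\le e$, the auction can be made equitable while keeping a share $1/(1+\ln\kappa)$ of its welfare and revenue. No larger welfare share can be guaranteed. For large $\kappa$, the best share is $(2+o(1))/\ln^2\kappa$. These results cover private-common values.

Under two shape conditions on the value density, we also solve the Bayesian design problem in large markets (Theorem 3). The auction of Table 1 maximizes welfare among all equitable auctions. With a minimum bid at the monopoly price, it maximizes revenue.

Two further results explain why we distort the allocation and why we compare only winners. In a large market, an efficient, ex post individually rational mechanism needs exponentially large subsidies to reduce surplus dispersion below that of uniform pricing (Proposition 1). Equal surplus among all $n$ bidders allows only $O(n^{2/3})$ of them to be served when subsidies are bounded (Proposition 2).

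### 1.2 Related Literature

The closest work is Finster et al. (2026), from whom we take the equity criterion, the winners' empirical variance and the private-common value model. Their Theorems 3 and 4 equalize surplus with unrestricted transfers. These results belong to a line of work that rearranges ex post payments while holding interim payments fixed (d'Aspremont and Gérard-Varet, 1979; Eső and Futó, 1999; Bojko et al., 2026). We restrict transfers and optimize over the allocation as well.

Other work on fairness in markets compares different objects. Dworczak, Kominers and Akbarpour (2021) redistribute among agents who value money differently. Babaioff, Feng and Manaker Morag (2025) compare the ex ante utilities of a buyer and a seller. Kazumura, Mishra and Serizawa (2026) impose equal treatment of bidders with equal preferences. Maniyar (2026) finds the Lorenz-dominant core payoff of a combinatorial auction in which buyers are substitutes, and implements it under complete information. Our worst-case ratio follows the price of fairness of Bertsimas, Farias and Trichakis (2011) and Caragiannis et al. (2012). Here the loss is due to private information, since an informed seller could charge every winner her value.

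We borrow several technical ideas. Uniformly random prices go back to Becker, DeGroot and Marschak (1964). Randomizing over logarithmically many price scales is standard in prior-free pricing (Balcan, Blum and Mansour, 2008), where the constant $1+\ln\kappa$ also appears (Eren and Maglaras, 2010). Dobzinski, Nisan and Schapira (2012) handle a dominant bidder by auctioning the grand bundle. Our impossibility results use the principle that few agents can influence a common outcome (Mailath and Postlewaite, 1990; Al-Najjar and Smorodinsky, 2000). Under equity, the winners' surplus is such an outcome.

Section 2 sets out the model, and Section 3 defines the price of equity. Section 4 shows the limits of payment design. Section 5 contains the three theorems, and Section 6 concludes. Proofs are in the appendices.

## 2 Market Model and Incentives

A seller offers a set $[k]$ of $k\ge2$ items to $n\ge2$ risk-neutral bidders. Bidder $i$ privately knows a monotone valuation $v_i:2^{[k]}\to\mathbb R_+$ with $v_i(\emptyset)=0$. A direct mechanism, which may be randomized, assigns disjoint bundles $S_i$ and charges payments $p_i$. Bidder $i$ is a *winner* if $S_i\neq\emptyset$, and $X_i$ is the indicator of this event. Her *surplus* is $u_i=v_i(S_i)-p_i$. Welfare is $\sum_iv_i(S_i)$, and $\mathrm{OPT}$ denotes its maximum over all allocations.

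**Definition 1 (Auctions).** A mechanism is an *auction with subsidy cap* $\sigma\ge0$ if, in every realization under truthful reporting, losers pay zero and winners pay $p_i\in[-\sigma,v_i(S_i)]$. Unless a cap is mentioned, $\sigma=0$.

An auction is *truthful* if truth-telling maximizes each bidder's expected surplus whatever the others report. The expectation is over the auction's own randomization. It is *Bayesian-Nash incentive compatible* (BNIC) if truth-telling is an equilibrium under the prior.

Our lower bounds use the *signal model*. There are $k<n$ identical items, and each bidder wants one. Signals $s_i$ are i.i.d. with distribution $F$, finite mean $\mu$, and a density $f$ that is positive exactly on an interval with endpoints $0\le a<h\le\infty$. Bidder $i$ values an item at
$$v_i=(1-c)s_i+\frac cn\sum_js_j,\qquad c\in[0,1).$$
For $c=0$, this is a special case of the general model. When values depend on other bidders' signals, "truthful" means that truth-telling is an ex post equilibrium.

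Let $q_i(s)=\mathbb E[X_i\mid s_i=s]$, $U_i(s)=\mathbb E[u_i\mid s_i=s]$ and $\gamma_n=1-c+c/n$. BNIC says that $U_i(s)\ge U_i(z)+\gamma_n(s-z)q_i(z)$ for all $s,z$. As in Myerson (1981), $q_i$ is therefore non-decreasing and
$$U_i(s)=U_i(a)+\gamma_n\int_a^sq_i(z)\,dz.\tag{1}$$

## 3 Surplus Equity

**Definition 2 (Equity).** For $\Lambda\ge1$, an auction is *$\Lambda$-equitable* if $u_i\le\Lambda u_j$ for all winners $i,j$ in every realization under truthful reporting. It is *equitable* if this holds with $\Lambda=1$.

**Definition 3 (Price of equity).** The price of equity is
$$\mathrm{PoE}(k,\Lambda)=\sup\ \inf\ \frac{\mathbb E[\mathrm{OPT}]}{\mathbb E[\text{welfare}]}.$$
The supremum is over $n$ and over independent priors on valuations with $0<\mathbb E[\mathrm{OPT}]<\infty$. The infimum is over BNIC, $\Lambda$-equitable auctions.

Let $\bar u$ be the winners' average surplus, with $\bar u=0$ if nobody wins. For an auction with exactly $k$ winners, the *winners' empirical variance* is
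$$\mathrm{WEV}=\mathbb E\Big[\frac1{k-1}\sum_iX_i(u_i-\bar u)^2\Big].$$

A *large market* is a sequence of signal models with $F$ and $c$ fixed, $n\to\infty$ and $k/n\to\alpha\in(0,1]$. A corresponding sequence of auctions is *asymptotically equitable* if $\mathbb E[\frac1n\sum_iX_i|u_i-\bar u|]\to0$. Equitable auctions have this property, as do auctions with $\mathrm{WEV}\to0$.

## 4 The Limits of Payment Design

We first hold the efficient allocation fixed and ask what payments can do.

**Proposition 1.** [Proof in Appendix A] Consider a large market with $h<\infty$ and $\alpha<1$. Let $s^*=F^{-1}(1-\alpha)$ and $\tau^2=\mathrm{Var}(s\mid s>s^*)$. Every sequence of efficient BNIC auctions with subsidy caps $\sigma_n\le e^{o(n)}$ satisfies
$$\liminf_n\mathrm{WEV}\ge(1-c)^2\tau^2.$$
The right-hand side is the limit of WEV under uniform pricing.

Efficiency, ex post individual rationality and equity together therefore require subsidies that grow at least exponentially in $n$. This applies in particular to the private-value mechanism of Finster et al. (2026, Theorem 3).

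Equity among all bidders is more demanding still, even if the allocation may be distorted.

**Proposition 2.** [Proof in Appendix A] In the signal model, let $h<\infty$ and let $f$ be bounded above and away from zero. Consider a BNIC mechanism that may pay losers, and suppose that $p_i\ge-\sigma$ for all $i$ and $u_1=\dots=u_n\ge0$. Then the expected number of winners is at most $C(\sigma n)^{2/3}$, where $C$ depends only on $F$ and $c$.

## 5 Surplus-Equitable Auctions

### 5.1 The Price of Equity

For $\kappa\ge1$, write $\Gamma(\kappa)=\frac12\ln\kappa+2+\ln(1+\frac12\ln\kappa)$.

**Theorem 1.** [Proof in Appendix B] As $k\to\infty$,
$$\mathrm{PoE}(k,1)=\big(\tfrac12+o(1)\big)\ln^2k,\qquad \mathrm{PoE}(k,\Lambda)=(1+o(1))\frac{\ln k}{\ln\Lambda}\quad\text{for fixed }\Lambda>1.$$
More precisely, let $\lambda=\ln\Lambda$.

(i) For all $n,k$ and $\Lambda\ge1$, there is a truthful, $\Lambda$-equitable auction whose expected welfare at every valuation profile is at least
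$$\frac{\lambda+1/\Gamma(k)}{\ln k+5\lambda+4}\cdot\mathrm{OPT}.$$

(ii) Fix $\beta>1$ and $\Lambda\ge1$. In the signal model with $c=0$, $n=k+1$ and $F(s)=1-s^{-\beta}$ on $[1,\infty)$, every BNIC, $\Lambda$-equitable auction obtains a share of $\mathbb E[\mathrm{OPT}]$ of at most
$$\frac{2\beta^2+o(1)}{\ln^2k}\quad\text{if }\Lambda=1,\qquad\qquad\frac{\beta\lambda+o(1)}{\ln k}\quad\text{if }\Lambda>1.$$

The two logarithms have different sources. A strong bidder can imitate a weak one. If weak bidders are served with probability $q$, a bidder with a large value $s$ must therefore expect a surplus of about $qs$. The common surplus must then visit each of about $\ln k$ scales, which costs the first logarithm.

The second logarithm comes from exact equality. Suppose that a bidder is served when the common surplus lies in $[se^{-z},s]$. On average she then pays a fraction of about $z/2$ of her value. Higher types accept these higher payments only if they are served more often, which forces $dz/d\ln s\approx z^2/2$. A solution of this equation survives $\ln k$ scales only if it starts below about $2/\ln k$.

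The next lemma makes this construction precise. In it, $t$ is a normalized value, $w$ is a common draw, $x(t,w)$ is the probability of being served, and $\min\{\Lambda w,t\}$ is the rebate.

**Lemma 1 (Rebate schedule).** [Proof in Appendix B] Let $\kappa,\Lambda\ge1$ and $\lambda=\ln\Lambda$. There are a measure $\pi$ on $[0,\kappa]$ of total mass $\ln\kappa+2\lambda+2$ and a function $x:[1,\kappa]\times[0,\kappa]\to[0,1]$, with $x(t,w)=0$ for $w>t$, such that:

(a) $Q(t):=\int x(t,w)\,d\pi(w)$ is non-decreasing, with values in $[\lambda+1/\Gamma(\kappa),\ \lambda+1]$;

(b) $\int\min\{\Lambda w,t\}\,x(t,w)\,d\pi(w)=\Psi(t):=\int_1^tQ(z)\,dz$.

To define the auction of Theorem 1(i), take this schedule with $\kappa=k$. For $t>k$, set $Q(t)=Q(k)$ and $\Psi(t)=\int_1^tQ$.

Let $V_j=v_j([k])$ and $b_j=V_j/k$. Write $\mathcal V_j$ for the Vickrey–Clarke–Groves (VCG) auction among the bidders other than $j$, with a fee of $b_j$ per winner. That is, $\mathcal V_j$ applies VCG with Clarke payments to the net valuations $v_i(S)-b_j\mathbb 1\{S\ne\emptyset\}$, $i\neq j$, and adds $b_j$ to each winner's payment. It is a truthful auction for its participants, and its winners pay at least $b_j$. We call a bidder's surplus in $\mathcal V_j$ her *rent*.

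**Definition 4 (Rebate auction).** Rank bidders by $V_j$, breaking ties by index. Let $j$ be the leader and $j'$ the runner-up. Choose one of three branches, with probabilities proportional to their weights.

- **A (weight $\ln k+2\lambda+2$).** Draw $w$ from $\pi$, normalized. For each winner $i$ of $\mathcal V_j$, with bundle $S_i$ and rent $R_i$, let $t_i=1+R_i/b_j$. With probability $x(t_i,w)$, she receives $S_i$ and pays $v_i(S_i)-b_j\min\{\Lambda w,t_i\}$.
- **B (weight $\lambda+1$).** Only the leader may be served. Let $S$ and $R$ be her bundle and rent in $\mathcal V_{j'}$, and let $t=1+R/b_{j'}$. With probability $Q(t)/(\lambda+1)$, she receives $S$ and pays $v_j(S)-b_{j'}\Psi(t)/Q(t)$.
- **C (weight $2\lambda+1$).** The leader receives all items and pays $V_{j'}$.

If the fee used in branch A or B is zero, that branch sells nothing.

Branch A lets the leader's bid set the scale of the rebates. Branch B gives the leader the terms she would face if she were not the leader, so that nobody gains by changing rank. Branch C makes up for the welfare lost to the fees and to the leader's exclusion from branch A.

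### 5.2 Bounded Rents, Subsidies, and Common Values

The markets in Theorem 1(ii) have values spread over many scales. When rents are small relative to prices, equity is much cheaper. With $L=\ln\kappa$, define
$$\rho(\kappa)=\begin{cases}\dfrac1{1+L}&\kappa\le e,\\[2mm]\dfrac1{(L+2)\Gamma(\kappa)}&\kappa>e,\end{cases}\qquad\quad\bar\rho(\kappa)=\min\Big\{\frac1{1+L},\ \frac{2L}{(L-1)(L-\ln L)^2}\Big\},$$
where the second term of the minimum is included only for $L\ge2$. The function $\bar\rho$ is continuous. The two functions coincide on $[1,e]$, and both equal $(2+o(1))/\ln^2\kappa$ as $\kappa\to\infty$.

**Theorem 2.** [Proof in Appendix C] Let $a,\sigma\ge0$ with $a+\sigma>0$.

(i) Consider a deterministic truthful auction, with private or interdependent values, whose winners always pay at least $a$ and obtain a surplus of at most $H$. Let $\kappa=1+H/(a+\sigma)$. There is a truthful, equitable auction with subsidy cap $\sigma$ that, at every profile, obtains in expectation at least a share $\rho(\kappa)$ of the original welfare and of the original revenue.

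(ii) Let $a<h<\infty$, $c\in[0,1)$ and $\kappa=1+(1-c)(h-a)/(a+\sigma)$. For each $\zeta>0$, there is a log-concave signal density on $[a,h]$ with the following property. In the large market with $k=n-1$, every asymptotically equitable sequence of BNIC auctions with subsidy cap $\sigma$ satisfies
$$\limsup_n\ \mathbb E[\text{welfare}]/\mathbb E[\mathrm{OPT}]\le\bar\rho(\kappa)+\zeta.$$

To compare the two parts, apply (i) to the generalized Vickrey auction in the signal model (see Krishna, 2009). Let $y_i$ be the $k$th highest signal among bidder $i$'s rivals. She wins if her signal exceeds $y_i$, and she pays her value computed at $s_i=y_i$. This price is at least $a$ and leaves her $\gamma_n(s_i-y_i)$, so $H=\gamma_n(h-a)$. The two values of $\kappa$ are equal for $c=0$ and agree in the limit for $c>0$. Hence the welfare guarantee in (i) is exactly optimal for $\kappa\le e$, and asymptotically optimal as $\kappa\to\infty$.

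For example, if unit-demand values lie in $[a,1.1a]$, equity without subsidies costs less than 9% of welfare. A common value component lowers the cost, because it compresses rents. For combinatorial valuations bounded by $h$ and a cap $\sigma>0$, part (i) applies to VCG with $\kappa=1+h/\sigma$.

At the other extreme, no unbounded distribution permits a constant share.

**Corollary 1.** [Proof in Appendix C] In any large market with $h=\infty$, every asymptotically equitable sequence of BNIC auctions with a fixed subsidy cap obtains a vanishing share of $\mathbb E[\mathrm{OPT}]$.

### 5.3 Optimal Design under Signal Regularity

We now fix the prior. Consider the signal model with $c=0$, $a=0$ and $h<\infty$.

**Definition 5 (Rebated-reserve auction).** Fix a minimum bid $r_0\in[0,h)$. Collect bids in $[0,h]$, and let $y$ be the larger of $r_0$ and the $(k+1)$th highest bid. Draw $r$ uniformly from $[0,h]$. Bids above $\max\{y,r\}$ win, and each winner pays her bid minus $r\mathbb 1\{r>y\}$.

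**Theorem 3.** [Proof in Appendix D] The rebated-reserve auction is truthful and equitable, and it pays no subsidies. Suppose that $f$ is positive, continuously differentiable and non-increasing on $[0,h]$, and that $s^2f(s)$ is non-decreasing. In a large market with $\alpha<1$, compare it with all asymptotically equitable sequences of BNIC auctions.

(i) With $r_0=0$, it maximizes limiting welfare per bidder.

(ii) With $r_0$ equal to a monopoly price, that is, a root of $sf(s)=1-F(s)$, it maximizes limiting revenue per bidder.

The condition on $s^2f(s)$ says that posted-price revenue $s(1-F(s))$ is concave. Both conditions hold for the uniform distribution and for truncated exponentials with rate at most $2/h$. Across this class, the welfare-optimal auction depends on the prior only through $h$.

**Example 1.** For uniform values on $[0,1]$ and $p=1-\alpha$, the optimal share of first-best welfare is $\frac23\cdot\frac{1+p+p^2}{1+p}$. It is always at least $2/3$, and it exceeds 95% when there is one item for every ten bidders. For $\alpha\ge1/2$, the optimal equitable auction earns $5/6$ of the unconstrained optimal revenue.

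## 6 Conclusion

Once a seller cannot pay her winners, equal surplus has a cost in welfare. In the worst case over markets with $k$ items, that cost is a factor $(\frac12+o(1))\ln^2k$. To first order, it is the same for combinatorial valuations as for unit demand, and the same for prior-free truthful auctions as for Bayesian ones. The cost is small when rents are small relative to prices.

Our auctions rely on risk neutrality and on the seller's commitment to withhold items. The auction of Theorem 1 also computes VCG allocations, which is hard for general valuations. The exact guarantee in Theorem 2 for a fixed $\kappa>e$ remains open, as does the optimal auction outside the conditions of Theorem 3.

## Appendix A: Proofs for Section 4

**Proof of Proposition 1.** Let $G_n(s)$ be the probability that signal $s$ is among the $k$ highest. Then $G_n(s)\to\mathbb 1\{s>s^*\}$ for $s\neq s^*$. Since $0\le U_i\le(h+\sigma_n)G_n$, we have $U_i(a)=0$. By (1), $U_i(s)=\gamma_n\int_a^sG_n\to(1-c)(s-s^*)^+$.

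Put $g(s)=s-\mathbb E[s\mid s>s^*]$ and $\bar g=\frac1k\sum_iX_ig(s_i)$. By dominated convergence,
$$\mathbb E\bar g\to0,\qquad\mathbb E\Big[\frac1k\sum_iX_ig(s_i)^2\Big]\to\tau^2,\qquad\mathbb E\Big[\frac1k\sum_iu_ig(s_i)\Big]\to(1-c)\tau^2.$$
Changing one signal changes $\bar g$ by at most $h/k$. The bounded differences inequality (McDiarmid, 1989) gives
$$\mathbb P(|\bar g-\mathbb E\bar g|>\zeta)\le2\exp\big(-2\zeta^2k^2/(nh^2)\big).$$
Thus $\mathbb P(|\bar g|>\zeta)$ is exponentially small in $n$ for each $\zeta>0$. Moreover,
$$|\mathbb E[\bar u\bar g]|\le\zeta\,\mathbb E\bar u+(h+\sigma_n)\,h\,\mathbb P(|\bar g|>\zeta),\qquad\mathbb E\bar u\le nh/k.$$
It follows that $\mathbb E[\bar u\bar g]\to0$. By Cauchy–Schwarz,
$$(1-c)\tau^2+o(1)=\mathbb E\Big[\frac1k\sum_iX_i(u_i-\bar u)g(s_i)\Big]\le\sqrt{\mathrm{WEV}}\,(\tau+o(1)).$$
This proves the bound. Under uniform pricing, every winner has $u_i-\bar u=(1-c)(g(s_i)-\bar g)$, so $\mathrm{WEV}\to(1-c)^2\tau^2$. ∎

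**Proof of Proposition 2.** Some bidder always loses, so the common surplus $u$ lies in $[0,\sigma]$. The variables $U_i(s_i)-\mathbb Eu$ are projections of $u-\mathbb Eu$ onto mutually orthogonal subspaces of $L^2$. Hence $\sum_i\mathrm{Var}\,U_i(s_i)\le\sigma^2$.

Let $D_i=U_i(h)-U_i(a)$. By (1), $D_i\ge(1-c)\mathbb E[X_i]/\sup f$. The function $U_i$ is non-decreasing, convex and 1-Lipschitz. It is therefore at most $U_i(a)+D_i/2$ on the lower half of $[a,h]$, and at least $U_i(a)+3D_i/4$ on $[h-D_i/4,h]$. Comparing two independent signals gives
$$\mathrm{Var}\,U_i(s_i)\ge(\inf f)^2\cdot\frac{h-a}2\cdot\frac{D_i}4\cdot\frac{D_i^2}{16}.$$
Thus $\sum_i(\mathbb EX_i)^3\le C^3\sigma^2$ for a constant $C$ depending only on $F$ and $c$. Hölder's inequality gives $\sum_i\mathbb EX_i\le C(\sigma n)^{2/3}$. ∎

## Appendix B: Proofs for Section 5.1

The asymptotic formulas in Theorem 1 follow from parts (i) and (ii) by letting $\beta\downarrow1$.

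### B.1 The Rebate Auction

**Proof of Lemma 1.** The function $\eta\mapsto2(1/\eta-2+\ln2\eta)$ decreases from $\infty$ to $0$ on $(0,\frac12]$. For $t\in[1,\kappa]$, define $\eta(t)\in(0,\frac12]$ by
$$2\big(1/\eta-2+\ln2\eta\big)=\ln(\kappa/t).$$
Then $\eta$ is increasing and $t\eta'=\eta^2/(2(1-\eta))$. Put
$$z(t)=(t\eta)'=\eta+\frac{\eta^2}{2(1-\eta)}.$$
The function $z$ is increasing and at most $3/4$. Comparing power series gives $z\ge-\ln(1-\eta)$, that is, $1-e^{-z}\ge\eta$.

The number $\xi=1/\eta(1)$ satisfies $\xi=\frac12\ln\kappa+2+\ln(\xi/2)$. Using $\ln(\xi/2)\le\xi/2-1$ gives $\xi\le\ln\kappa+2$, and substituting back gives $\xi\le\Gamma(\kappa)$. Hence $Q:=\lambda+z$ has the monotonicity and range required in (a). Its integral is
$$\Psi(t)=t(\lambda+\eta(t))-(\lambda+\eta(1)).$$

Let $\pi$ consist of an atom of mass $\lambda+1$ at zero and the density $1/w$ on $[1/(e\Lambda),\kappa]$. Its total mass is $\ln\kappa+2\lambda+2$. The interval $J_t=[te^{-z(t)}/\Lambda,\ t]$ has mass $Q(t)$, and
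$$T(t):=\int_{J_t}\min\{\Lambda w,t\}\,d\pi=t\big(1-e^{-z(t)}+\lambda\big)\ge\Psi(t).$$
Set $x(t,w)=\Psi(t)/T(t)$ for $w\in J_t$, and
$$x(t,0)=\Big(1-\frac{\Psi(t)}{T(t)}\Big)\frac{Q(t)}{\lambda+1}.$$
Set $x=0$ elsewhere. Then $\int x\,d\pi=Q(t)$, and (b) holds. ∎

Call a bidder's reported value for her bundle, minus her payment, her *apparent surplus*.

**Lemma 2.** Fix the other bidders' reports in a deterministic truthful auction. Fix $b,Z>0$ and a non-decreasing $Q\ge0$, none of which depends on bidder $i$'s report, and let $\Psi(t)=\int_1^tQ$. Modify the auction as follows. If her report yields the bundle $S$ and the apparent surplus $b(\hat t-1)$, she receives $S$ with probability $Q(\hat t)/Z$ and nothing otherwise, and her expected apparent surplus is $b\Psi(\hat t)/Z$. Then truth-telling remains optimal.

**Proof.** Let $b(t-1)$ be her surplus from truth-telling in the original auction. Any report gives her a true surplus $D\le b(t-1)$ there. After the modification, this report earns
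$$\frac{Q(\hat t)\big(D-b(\hat t-1)\big)+b\Psi(\hat t)}Z\le\frac bZ\big(Q(\hat t)(t-\hat t)+\Psi(\hat t)\big)\le\frac bZ\Psi(t),$$
by convexity of $\Psi$. Truth-telling attains the right-hand side. ∎

**Proof of Theorem 1(i).** The three weights sum to $Z=\ln k+5\lambda+4$.

*Payments and equity.* A winner of $\mathcal V_j$ pays at least $b_j$, so $b_jt_i\le v_i(S_i)\le V_j$. Hence $t_i\in[1,k]$, and her payment in branch A lies in $[0,v_i(S_i)]$. She is served only if $w\le t_i$. All winners' surpluses in branch A therefore lie in $[b_jw,\Lambda b_jw]$.

Branches B and C have at most one winner. In branch B, the inequality $0\le\Psi(t)/Q(t)\le t-1$ shows that the payment lies between zero and the winner's value. The same holds in branch C.

*Incentives.* Fix the reports of everyone except $i$, and let $\ell$ be the highest-ranked of these bidders. If $b_\ell=0$, then branches A and B give $i$ nothing, whatever she reports. Suppose that $b_\ell>0$.

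If her report does not make her the leader, then $\ell$ leads and branch A processes her outcome in $\mathcal V_\ell$. If it does, then $\ell$ is the runner-up and branch B processes her outcome in $\mathcal V_\ell$. In both cases, A and B together give her the $\mathcal V_\ell$-bundle with probability $Q(\hat t)/Z$ and an expected apparent surplus of $b_\ell\Psi(\hat t)/Z$. By Lemma 2, truth-telling maximizes her payoff from these two branches. It also maximizes her payoff from branch C, which is a second-price auction.

*Welfare.* Removing the leader from an optimal allocation loses at most $V_j$. The fees on the remaining winners total at most $kb_j=V_j$. The welfare of $\mathcal V_j$ is therefore at least $\mathrm{OPT}-2V_j$. Let $q_0=\lambda+1/\Gamma(k)$, and note that $2q_0\le2\lambda+1$. Branches A and C yield expected welfare of at least
$$\frac{q_0(\mathrm{OPT}-2V_j)+(2\lambda+1)V_j}Z\ge\frac{q_0}Z\,\mathrm{OPT}.\qquad∎$$

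### B.2 The Lower Bound

We integrate the envelope condition against a weight function. The next lemma bounds what any single level of common surplus can contribute to this integral.

**Lemma 3.** Let $\kappa>1$, $\Lambda\ge1$ and $\varepsilon\in(0,\frac12]$. Define
$$m(g)=\begin{cases}\varepsilon g^2/2&0\le g\le1/\varepsilon,\\ g-1/(2\varepsilon)&g>1/\varepsilon,\end{cases}\qquad\quad M(s)=\frac{m(\ln(\kappa/s))}s\quad(0<s\le\kappa).$$
Then $M(\kappa)=0$, $M'\le0$ and $-sM'(s)-M(s)\le1/s$. For every $w\in(0,\kappa]$,
$$\int_w^\kappa\big(-M'(s)\min\{\Lambda w,s\}-M(s)\big)^+ds\le\ln\Lambda+\varepsilon.\tag{2}$$

**Proof.** We have $-M'=(m+m')/s^2$ and $0\le m'\le1$. This gives the first claims. It also shows that the range $s\le\Lambda w$ contributes at most $\ln\Lambda$ to (2).

On the remaining range, if it is non-empty, substitute $s=\Lambda we^\tau$. Its contribution is
$$\int e^{-\tau}\big(m'-m(e^\tau-1)\big)^+d\tau.$$
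Let $G=\sqrt{2m/\varepsilon}$, viewed as a function of $\tau$, and let $d=G(0)$. The definition of $m$ gives $m'\le\varepsilon G$. Hence $G$ decreases from $d$ to $0$ with slope in $[-1,0]$. The slope equals $-1$ wherever $G\le2$, because $1/\varepsilon\ge2$. With $y=G(e^\tau-1)/2$, the contribution is at most $\varepsilon I$, where
$$I=\int e^{-\tau}G\,(1-y)^+\,d\tau.$$
It remains to show that $I\le1$.

If $d\le1.8$, then $I\le\int_0^d(d-\tau)e^{-\tau}d\tau=d-1+e^{-d}<1$.

If $d>1.8$, let $\tau_1\ge d-1$ be the point at which $G=1$. On $[0,\tau_1]$,
$$2y'\ge Ge^\tau-(e^\tau-1)\ge G.$$
Where $y\le1$, we also have $e^{-\tau}=(1+2y/G)^{-1}\le1-2y/(d+2)$. Changing variables to $y$, this interval contributes at most
$$\int_0^12(1-y)\Big(1-\frac{2y}{d+2}\Big)dy=1-\frac2{3(d+2)}.$$
The rest contributes at most $e^{-\tau_1}\int_0^1(1-z)e^{-z}dz=e^{-\tau_1-1}\le e^{-d}$. Finally, $3(d+2)e^{-d}$ is decreasing and is below $2$ at $d=1.8$. Hence $I\le1$. ∎

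**Proof of Theorem 1(ii).** Let $N=\ln n$, define $\kappa$ by $\kappa^\beta=n/N^7$, and put $L=\ln\kappa$. For large $n$, we have $L\le N$ and $L=(1+o(1))(\ln k)/\beta$. Take $M$ from Lemma 3, with $\varepsilon=1/L$ if $\Lambda=1$ and $\varepsilon=L^{-1/2}$ if $\Lambda>1$. All error terms below are uniform over auctions.

*Step 1: the weighted envelope condition.* Let $q=\frac1n\sum_iq_i$ and $U=\frac1n\sum_iU_i$. By (1), $U'=q$ almost everywhere. For $s_0\in[1,\kappa)$,
$$M(s_0)U(s_0)=\int_{s_0}^\kappa(-M'U-Mq)\,ds=\mathbb E\Bigg[\sum_{i:\ s_0\le s_i\le\kappa}X_i\,\frac{-M'(s_i)u_i-M(s_i)}{nf(s_i)}\Bigg].\tag{3}$$

*Step 2: a bound in each realization.* Let $\delta=N^{-2}$ and $w_j=e^{j\delta}$ for $j=0,\dots,\lfloor L/\delta\rfloor$. Define
$$K_j(s)=\mathbb 1\{w_j\le s\le\kappa\}\big(-M'(s)\min\{\Lambda e^\delta w_j,s\}-M(s)\big)^+,\qquad Y_j=\sum_i\frac{K_j(s_i)}{nf(s_i)}.$$
Consider a realization in which some winner has $s_i\le\kappa$. The smallest surplus $w$ of a winner is then at most $\kappa$. Choose $j$ with $w_j\le\max\{w,1\}<e^\delta w_j$.

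Payments are non-negative and the auction is $\Lambda$-equitable. Every winner therefore has $s_i\ge w_j$ and $u_i\le\min\{\Lambda e^\delta w_j,s_i\}$. Hence the sum in (3) is at most $Y_j$. In all other realizations, the sum is zero. Thus
$$M(s_0)U(s_0)\le\mathbb E\max_jY_j,$$
and the right-hand side does not depend on the auction.

*Step 3: concentration.* Lemma 3, with $\Lambda e^\delta$ in place of $\Lambda$, gives $\mathbb EY_j=\int K_j\le B:=\lambda+\delta+\varepsilon$. It also gives $K_j(s)\le1/s$. The independent summands of $Y_j$ therefore lie in $[0,\kappa^\beta/n]=[0,N^{-7}]$, and $\mathrm{Var}\,Y_j\le BN^{-7}$. There are at most $2N^3$ indices $j$, so
$$\mathbb E\max_jY_j\le B+\Big(\sum_j\mathrm{Var}\,Y_j\Big)^{1/2}\le B+\sqrt{2B}\,N^{-2}=(1+o(1))(\lambda+\varepsilon).$$
The last step uses $\varepsilon\ge1/N$.

*Step 4: welfare.* Let $T=e^{\sqrt L}$ and $s_0=T^2$. Since $q$ is non-decreasing and $U\ge0$,
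$$q(T)\le\frac{U(T^2)}{T^2-T}\le(1+o(1))\frac{\lambda+\varepsilon}{m(L-2\sqrt L)}.$$
The right-hand side is $(2+o(1))/L^2$ if $\Lambda=1$, and $(\lambda+o(1))/L$ if $\Lambda>1$. Expected welfare is at most
$$n\big(q(T)\mu+\mathbb E[s\mathbb 1\{s>T\}]\big)=n\mu\big(q(T)+T^{1-\beta}\big).$$
Since $T^{1-\beta}=o(L^{-2})$ and $\mathbb E[\mathrm{OPT}]\ge(n-1)\mu$, the claim follows. ∎

## Appendix C: Proofs for Section 5.2

**Proof of Theorem 2(i).** For $\kappa>e$, use Lemma 1 with $\Lambda=1$. For $\kappa\le e$, let $\pi$ have a unit atom at zero and the density $1/w$ on $[1,\kappa]$. Set $x(t,0)=1-\ln t$, set $x(t,w)=1$ for $1\le w\le t$, and set $x=0$ elsewhere. Then $Q\equiv1$ and $\int wx\,d\pi=t-1=\Psi(t)$. In both cases $Q/Z\ge\rho(\kappa)$, where $Z$ is the mass of $\pi$.

Let $b=a+\sigma$. Run the original auction and draw $w$ from $\pi/Z$. For a winner with value $v$ and payment $p$, let $t=1+(v-p)/b\in[1,\kappa]$. Serve her with probability $x(t,w)$, at the price $v-bw$.

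Every served bidder obtains $bw\ge0$. Since $w\le t$, she pays at least $v-bt=p-b\ge-\sigma$. Truthfulness follows from Lemma 2. Each original winner is served with probability $Q(t)/Z\ge\rho(\kappa)$. Because $\Psi(t)\le(t-1)Q(t)$, her expected payment is
$$\frac{Q(t)v-b\Psi(t)}Z\ge\frac{Q(t)}Z\,p.\qquad∎$$

For the converse, we show that in a large market every asymptotically equitable auction behaves like a rebate schedule. Write $\bar v(s)=(1-c)s+c\mu$.

**Lemma 4.** In a large market, consider an asymptotically equitable sequence of BNIC auctions with a fixed subsidy cap $\sigma$. Along a subsequence, welfare and revenue per bidder converge to $\int\bar vq\,dF$ and $\int(\bar vq-U)\,dF$. Here $q$ is non-decreasing and $U(s)=U(a)+(1-c)\int_a^sq\ge0$. Moreover, there are a probability measure $\pi$ on $[0,\infty]$ and a function $x(s,w)\in[0,1]$, vanishing for $w>\bar v(s)+\sigma$, such that
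$$q(s)=\int x(s,w)\,d\pi(w),\qquad U(s)=\int w\,x(s,w)\,d\pi(w)\qquad\text{for a.e. }s,\tag{4}$$
$$\int x(s,w)\,dF(s)\le\alpha\qquad\text{for }\pi\text{-a.e. }w.\tag{5}$$

**Proof.** Let $I$ be an independent, uniformly chosen bidder. We have $0\le u_I\le v_I+\sigma$, and $v_I-\bar v(s_I)\to0$ in $L^1$. Thus $u_I$ is uniformly integrable. Regard $\bar u$ as an element of the compact space $[0,\infty]$. Along a subsequence, $(s_I,X_I,u_I,\bar u)$ converges in distribution to some $(s,X,u,w)$ with $u\le\bar v(s)+\sigma$.

Asymptotic equity gives $\mathbb E|\arctan u_I-X_I\arctan\bar u|\to0$. Hence $u=Xw$, with the convention $0\cdot\infty=0$. For bounded continuous $g_1,g_2$, the law of large numbers gives
$$\mathbb E[g_1(s_I)g_2(\bar u)]=\mathbb E\Big[\frac1n\sum_ig_1(s_i)\,g_2(\bar u)\Big]=\mathbb E[g_1(s)]\,\mathbb E[g_2(\bar u)]+o(1).$$
So $s$ and $w$ are independent.

Let $\pi$ be the law of $w$, and let $x(s,w)=\mathbb P(X=1\mid s,w)$. We may take $x=0$ where $w>\bar v(s)+\sigma$. For $g_2\ge0$, we have $\mathbb E[X_Ig_2(\bar u)]\le\frac kn\mathbb E[g_2(\bar u)]$. Passing to the limit gives (5).

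By Helly's selection theorem and (1), along a further subsequence $\frac1n\sum_iq_i$ and $\frac1n\sum_iU_i$ converge pointwise to functions $q$ and $U$ of the stated form. Testing against continuous, compactly supported functions of $s$ identifies them with $\mathbb E[X\mid s]$ and $\mathbb E[u\mid s]$. This is (4). Uniform integrability gives the limits of welfare and revenue. ∎

**Lemma 5.** In Lemma 4, for all $a<s<s'\le h$ with $s'$ finite,
$$q(s)\le\bar\rho(\kappa'),\qquad\text{where }\kappa'=\frac{\bar v(s')+\sigma}{\bar v(s)+\sigma}.$$

**Proof.** Since $q$ is monotone and $\bar\rho$ is continuous, we may assume that (4) holds at $s$. Measure money in units of $\bar v(s)+\sigma$, and label each signal $z\in[s,s']$ by $t=(\bar v(z)+\sigma)/(\bar v(s)+\sigma)\in[1,\kappa']$. In these variables, $U'=q$ and $x(t,w)=0$ for $w>t$. We must bound $q(1)$. Put $L=\ln\kappa'$.

By (4), for almost every $t$,
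$$q(1)(t-1)\le U(t)-U(1)\le\int_{[0,t]}w\,\big(1-x(1,w)\big)\,d\pi(w).$$
The right-hand side is non-decreasing in $t$, so the outer inequality holds for all $t$. Integrate it against $dt/t^2$ on $[1,\kappa']$ plus an atom $1/\kappa'$ at $\kappa'$. This gives
$$q(1)L\le\int_{[0,\kappa']}\frac w{\max\{w,1\}}\big(1-x(1,w)\big)\,d\pi(w)\le1-q(1).$$
Hence $q(1)\le1/(1+L)$.

If $L\ge2$, apply Lemma 3 with $\kappa=\kappa'$, $\Lambda=1$ and $\varepsilon=1/L$. By (4) and (2),
$$M(L)U(L)=\int\!\!\int_L^{\kappa'}x(t,w)\big(-M'(t)w-M(t)\big)\,dt\,d\pi(w)\le\frac1L.$$
Here $M(L)=(L-\ln L)^2/(2L^2)$ and $U(L)\ge(L-1)q(1)$, which gives the second bound. ∎

**Proof of Theorem 2(ii).** Let $f(s)\propto e^{-\ell s}$ on $[a,h]$, and fix $s\in(a,h)$. We have $\mathbb E[\mathrm{OPT}]\ge(n-1)\mu$. Apply Lemmas 4 and 5 along a subsequence that attains the limit superior of the welfare share. This limit is at most
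$$\bar\rho\Big(\frac{\bar v(h)+\sigma}{\bar v(s)+\sigma}\Big)+\frac{h(1-F(s))}\mu.$$
As $\ell\to\infty$, we have $\mu-a\sim1/\ell$, while $1-F(s)$ is exponentially small in $\ell$. The second term therefore vanishes. If we then let $s\downarrow a$, the argument of $\bar\rho$ tends to $\kappa$. ∎

**Proof of Corollary 1.** Letting $s'\to\infty$ in Lemma 5 gives $q=0$ along every subsequence supplied by Lemma 4. Welfare per bidder thus tends to zero, whereas $\mathbb E[\mathrm{OPT}]/n\ge k\mu/n\to\alpha\mu>0$. ∎

## Appendix D: Proof for Section 5.3

**Proof of Theorem 3.**

*Step 1: the auction.* At most $k$ bids exceed $y$. All winners receive the same rebate, which is below their bids. The auction is therefore equitable and pays no subsidies.

Let $y_i$ be the larger of $r_0$ and the $k$th highest rival bid. A bid $b\le y_i$ loses. For $b>y_i$, we have $y=y_i$, and a bidder with value $s$ expects
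$$\frac1h\Big(b(s-b)+\int_{y_i}^br\,dr\Big)=\frac{s^2-y_i^2-(s-b)^2}{2h}.$$
If $s>y_i$, this is maximal and positive at $b=s$. If $s\le y_i$, it is never positive. The auction is thus truthful.

*Step 2: the target.* Let $\iota=0$ for welfare and $\iota=1$ for revenue, and put $\phi(s)=sf(s)-\iota(1-F(s))$. Then $\phi'=(1+\iota)f+sf'$. For $\iota=1$, this is non-negative by assumption, and $\phi(0)<0<\phi(h)$, so a monopoly price exists in $(0,h)$.

Let $p=\max\{r_0,F^{-1}(1-\alpha)\}\in(0,h)$. In both cases, $\phi\ge0$ on $[p,h]$. The auction's interim allocation converges almost everywhere to $(s/h)\mathbb 1\{s>p\}$. By (1), its objective per bidder converges to
$$A=\frac1h\int_p^hs\phi(s)\,ds.$$

For a competing sequence, apply Lemma 4 with $c=\sigma=0$. Equation (4) and the continuity of $U$ give $U(0)=0$ and $U(h)\le\int_{[0,h]}w\,d\pi$. The limiting objective is $\int_0^h\phi q\,ds$. We show that it is at most $A$.

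*Step 3: multipliers.* Let $\theta=\phi(p)/(pf(p))\in[0,1]$. Either $\theta=0$ or $1-F(p)=\alpha$. Define
$$M(s)=\begin{cases}\theta\,(F(s)-F(p))&s\le p,\\ s^{-2}\int_p^sz\phi(z)\,dz&s>p,\end{cases}\qquad\quad\nu(w)=\theta(p-w)^+,$$
$$K(s,w)=\phi(s)-M(s)-wM'(s)-\nu(w)f(s).$$
The function $M$ is Lipschitz, with $M(p)=0$. On $(p,h]$, it satisfies $M\ge0$ and $sM'=\phi-2M$. We claim that, for $0\le w\le s$,
$$K(s,w)\le0\ \text{ if }s<p,\qquad K(s,w)\ge0\ \text{ if }s>p.\tag{6}$$

For $s<p$, the terms in $w$ cancel, and $K$ equals
$$D(s):=\phi(s)-\theta pf(s)-\theta(F(s)-F(p)).$$
We have $D(p)=0$ and $D'=(1+\iota-\theta)f+(s-\theta p)f'$. If $s\le\theta p$, then $D'\ge0$ because $f'\le0$. This covers welfare, where $\theta=1$. For revenue and $\theta p<s<p$, the bound $f'\ge-2f/s$ gives $D'\ge\theta f\cdot(2p/s-1)\ge0$. Hence $D\le0$ on $[0,p]$.

For $s>p$, the function $K(s,\cdot)$ is linear on $[0,p]$ and on $[p,s]$. It suffices to check $w=0$, $w=s$ and $w=p$.

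- At $w=0$, we have $K=E-M$ with $E=\phi-\theta pf$. Now $E(p)=0$ and
$$(s^2E)'=2s\phi-(1-\iota)s^2f+(s-\theta p)(s^2f)'\ge s\phi=(s^2M)'.$$
Hence $E\ge M$.
- At $w=s$, we have $K=M\ge0$.
- At $w=p$, the value $K=\phi-M-pM'$ lies between $\phi-M\ge E-M\ge0$ and $\phi-M-sM'=M\ge0$.

This proves (6).

*Step 4: the bound.* Since $\int_0^h(Mq+M'U)\,ds=M(h)U(h)$, equation (4) and the bound on $U(h)$ give
$$\int_0^h\phi q\,ds\le\int_{[0,h]}\Big[\int_0^hx(s,w)\,(\phi-M-wM')\,ds+wM(h)\Big]d\pi(w).$$
Write $\bar w=\max\{p,w\}$. By (6), $\int_0^hxK\,ds\le\int_{\bar w}^hK\,ds$. By (5), for $\pi$-almost every $w$,
$$\nu(w)\int_0^hxf\,ds\le\nu(w)\alpha=\nu(w)\int_{\bar w}^hf\,ds.$$
Adding these two inequalities, the bracket is at most
$$\int_{\bar w}^h(\phi-M-wM')\,ds+wM(h)=hM(h)+(w-\bar w)M(\bar w)=hM(h).$$
The first equality uses $(sM)'=\phi-M$, and the second uses $M(p)=0$. Since $hM(h)=A\ge0$ and $\pi([0,h])\le1$, we conclude that $\int_0^h\phi q\,ds\le A$. ∎
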